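# The Tian–Vaishampayan–Sloane dissection is one rotation, iterated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian, Vaishampayan and Sloane encode constant weight words using an explicit dissection of a prism into the simplex $0\le y_1\le\dots\le y_w<1$. We give a short proof of their correctness theorem. After a relabelling, their encoder repeats one isometry of order $w$ while the first coordinate is negative. Their decoder runs the same loop backwards. The proof determines the exact image, including boundary points, and also gives an integer encoder with the same rate and complexity as theirs.

## 1. The theorem

Fix $w\ge2$; for $w=1$ all maps are the identity. Put $h=1/w$ and

$$
T_w=\{y\in\mathbb R^w: 0\le y_1\le\dots\le y_w<1\},\qquad 
\Pi_w=T_{w-1}\times[1-h,1).
$$

We write $x_{a..b}$ for the list $x_a,\dots,x_b$, which is empty if $a>b$. Adding a number to a list means adding it to every entry.

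The following are the maps $f_w$ and $g_w$ of [1, §IV-A], whose indices $i_0,j_0,m_0$ are our $i,j,m$. In the decoder, $l=w-j_0$.

**Encoder.** For $x\in\Pi_w$, let $i$ be the least index with $x_i\ge x_w$. Let $j$ be the least $k\in\{0,\dots,i-1\}$ with $x_{k+1}\ge(w-i+k)h$. Put

$$
f(x)=(x_{j+1..i-1},\ x_w,\ x_{i..w-1},\ x_{1..j}+1)-(w-i+j)h. \tag{1}
$$

**Decoder.** For $y\in T_w$, let $m$ be the greatest index with $y_m\ge(m-1)h$. Let $l$ be the greatest index with $y_l<mh$. Maximality of $m$ gives $l>m$, unless $l=m=w$. Put

$$
g(y)=(y_{l+1..w},\ y_{1..m-1}+1,\ y_{m+1..l}+1,\ y_m+1)-mh. \tag{2}
$$

**Theorem** ([1, Theorem 1], with the boundary made exact). *The map $f$ is one-to-one from $\Pi_w$ to $T_w$, with inverse $g$. Its image is*

$$
T_w^*=\{y\in T_w:\ m=1\ \text{ or }\ y_{m-1}<y_m\}.
$$

*In particular, the image contains every point of $T_w$ with distinct coordinates, and hence the whole interior.*

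This corrects the arXiv text of [1] on a set of measure zero, in two ways. That text has $y_l\le mh$ in the definition of $l$, and it asserts that the image is all of $T_w$. Section 5 shows that both corrections are necessary.

## 2. Previous proofs and what is new

Hadwiger [3] proved, nonconstructively, that Hill simplices such as $T_w$ are equidecomposable with cubes.

Tian, Vaishampayan and Sloane [1] found the maps $f$ and $g$. Their proof uses three chains of inequalities for the blocks of $f(x)$, together with a graphical argument that recovers $i$ and $j$ from the output. They infer surjectivity from the fact that (1) and (2) are formal inverses. That inference needs a further check, namely that the encoder selects the matching indices on input $g(y)$.

Sloane and Vaishampayan [2] then gave a simpler dissection of $T_w$, with only $w$ pieces. They tile an infinite column in two ways under a cyclic shift of infinite order, using a volume comparison to verify the tiling, and apply their Two Tile Theorem. Their prism and map are different from those of [1], so their argument does not prove the theorem above. I know of no proof of that theorem other than the original.

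**What is new** is that $f$ and $g$ come from iterating a single isometry $\rho$ of finite order. The theorem then follows from one identity of sets,

$$
T_w\sqcup L=P\sqcup\rho L,
$$

where $P$ is a relabelled copy of the prism. Range, injectivity and surjectivity follow together. We need no inequalities for the output blocks, no argument recovering $(i,j)$, and no tilings or volumes.

Two ingredients are borrowed. The column $\Omega$ and the cyclic shift appear in [2]; our $\rho$ is that shift followed by a translation along the column. Cancelling $L$ against $\rho L$ by iteration is the standard subtraction of bijections behind the Garsia–Milne involution principle [4, 5]. We prove the instance we need, so no outside result is used.

## 3. Proof of the theorem

### Step 1. Two inverse loops

Let

$$
\Omega=\{z\in\mathbb R^w: z_1\le\dots\le z_w\le z_1+1\},\qquad
\rho(z)=(z_{2..w},\ z_1+1)-h .
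$$

The map $\rho$ cyclically permutes the inequalities defining $\Omega$, so $\rho\Omega=\Omega$. Its powers are

$$
\rho^t(z)=(z_{t+1..w},\ z_{1..t}+1)-th\qquad(0\le t\le w). \tag{3}
$$

In particular, $\rho^w$ is the identity. Put

$$
P=\{z\in\Omega: 1-h\le z_w<1\},\qquad L=\{z\in\Omega:z_1<0\}.
$$

The last entry of $\rho(z)$ is $z_1+1-h$, so $\rho L=\{z\in\Omega:z_w<1-h\}$. Also, $z_w<1$ on $L$. Hence

$$
T_w\sqcup L=\{z\in\Omega:z_w<1\}=P\sqcup\rho L. \tag{4}
$$

Consider the two loops

- $E$: while the point is in $L$, apply $\rho$;
- $D$: while the point is in $\rho L$, apply $\rho^{-1}$.

*We claim that $E:P\to T_w$ and $D:T_w\to P$ are inverse bijections.*

Start $E$ at $z\in P$. It stops after some $t\le w-1$ steps, because $\rho^{w-1}z$ has first entry $z_w-(w-1)h\ge0$. In the run $z,\rho z,\dots,\rho^tz$, the last term is the only one outside $L$, and the first term is the only one outside $\rho L$. So the last term lies in $(P\sqcup\rho L)\setminus L=T_w$. Started there, $D$ retraces the run and stops at $z$.

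Conversely, start $D$ at $y\in T_w$. It stops within $w-1$ steps, because $\rho^{-(w-1)}y=\rho y\notin\rho L$. In this run, the last term is the only one outside $\rho L$, and the first is the only one outside $L$. So the run ends in $(T_w\sqcup L)\setminus\rho L=P$, and $E$ retraces it. This proves the claim.

### Step 2. Relabelling the prism

Given $x\in\Pi_w$, keep $x_w$. Replace the other entries by their representatives modulo 1 in $[x_w-1,x_w)$, in increasing order. This gives

$$
\iota(x)=(x_{i..w-1}-1,\ x_{1..i-1},\ x_w).
$$

Changing representatives is reversible, so $\iota$ is a bijection from $\Pi_w$ onto

$$
P^*=\{z\in P:z_{w-1}<z_w\}.
$$

Its inverse adds 1 to the negative entries and moves them to just before the last entry.

### Step 3. The loops compute $f$ and $g$

Let $z=\iota(x)$. By (3), $E$ stops at the least $t$ with $z_{t+1}\ge th$. The first $w-i$ entries of $z$ are negative, so we need only consider $t=w-i+k$ with $0\le k\le i-1$. For $k<i-1$ we have $z_{t+1}=x_{k+1}$, so the stopping test is the test defining $j$. For $k=i-1$ both tests succeed, since $x_i\ge x_w\ge1-h$. Thus $t=w-i+j$, and (3) becomes (1). That is, $f=E\circ\iota$.

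Now let $y\in T_w$. The loop $D$ tries $\rho^ky$ for $k=w,w-1,\dots$, until the last entry $y_k+1-kh$ is at least $1-h$. This first happens at $k=m$, so

$$
D(y)=(y_{m+1..w},\ y_{1..m}+1)-mh.
$$

Comparing the last two entries shows that $D(y)\in P^*$ exactly when $y\in T_w^*$. The negative entries of $D(y)$ are $y_{m+1..l}-mh$, so applying $\iota^{-1}$ gives (2).

Hence $f=E\circ\iota$ is a bijection from $\Pi_w$ onto $E(P^*)=T_w^*$, with inverse $\iota^{-1}\circ D=g$. ∎

**Example.** For $w=4$,

$$
(.1,\,.6,\,.9,\,.8)\xrightarrow{\iota}(-.1,\,.1,\,.6,\,.8)
\xrightarrow{\rho}(-.15,\,.35,\,.55,\,.65)
\xrightarrow{\rho}(.1,\,.3,\,.4,\,.6).
$$

The encoder stops once the first entry is nonnegative. The decoder goes back until the last entry is at least $.75$, and then undoes $\iota$.

## 4. The dissection and the code

We now recover the geometric and coding conclusions of [1].

**Corollary 1.** *The map $f$ dissects $\Pi_w$ into $(w^2-w+2)/2$ convex pieces that reassemble to $T_w$. Iterating dissects the brick $\prod_{k=1}^w[1-1/k,1)$ into $T_w$. The resulting map and its inverse take $O(w^2)$ operations.*

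As usual, and as in [1], pieces of a dissection are replaced by their closures.

*Proof.* The points with given $(i,j)$ form a set defined by linear inequalities. On this set, (1) is a coordinate permutation followed by a translation. By the theorem, the images are disjoint and cover the interior of $T_w$.

If $i=w$ then $j=0$, which gives one full-dimensional piece. Each pair $0\le j<i<w$ also occurs on a nonempty open set: take $x_1<\dots<x_j$ in $(0,h)$, and take the other entries in $(1-h,1)$ in the strict order prescribed by $i$. So there are $1+\binom w2$ pieces.

Formulas (1) and (2) take $O(w)$ operations. The brick is handled by applying $f$ to the first $k$ coordinates for $k=2,\dots,w$ in turn. ∎

Identify the binary words of length $n$ and weight $w$ with the set $C(n,w)$ of strictly increasing $w$-tuples in $\{0,\dots,n-1\}$.

**Corollary 2.** *For $1\le w\le n$, there is an injection into $C(n,w)$ from the integer brick with side lengths*

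$$
\left\lfloor\frac{n-w+k}{k}\right\rfloor,\qquad k=1,\dots,w.
$$

*Encoding and decoding take $O(w^2)$ operations on integers of absolute value $O(n)$.*

These are the side lengths of [1, §IV-E], so the rate is the same. The integer algorithm there uses intervals of two different lengths, and its proof is omitted. The variant below uses one length and needs no new argument.

*Proof.* The case $w=1$ is trivial. For $w\ge2$, put $p=\lfloor n/w\rfloor$. By induction, it suffices to give an injection

$$
C(n-1,w-1)\times\{n-p,\dots,n-1\}\longrightarrow C(n,w)
$$

that can be computed and inverted in $O(w)$ operations.

Take $h=p/n$ in Steps 1 and 2. There, the equality $h=1/w$ was needed only for $\rho^w=\mathrm{id}$, which was used only in the paragraph beginning "Conversely". Everything else needs just $0<h\le1/w$. So $E\circ\iota$ still injects $T_{w-1}\times[1-h,1)$ into $T_w$, and $\iota^{-1}\circ D$ undoes it.

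Given $(a,b)$, add 1 to each entry of $a$ that is at least $b$, append $b$, and divide by $n$. This reversible operation gives a point $x\in T_{w-1}\times[1-h,1)$. Its entries lie in $\frac1n\mathbb Z$ and are distinct modulo 1. Both $\iota$ and $\rho$ preserve these two properties. Hence $nE(\iota(x))\in C(n,w)$, which gives the injection.

Finally, $E(z)=\rho^tz$ for the least $t$ with $z_{t+1}\ge th$. On the image, $D(y)=\rho^{-t}y$ for the least $t$ with $y_{w-t}+th\ge1-h$. In each case one scan finds $t$, and one pass applies (3) or its inverse. After scaling by $n$, all quantities are integers of absolute value $O(n)$. ∎

## 5. Why the boundary corrections are necessary

**The inequality defining $l$ must be strict.** For $w=3$ we have $f(0,\frac56,\frac23)=(0,\frac16,\frac13)$. With the test $y_l\le mh$, the decoder returns $(\frac56,1,\frac23)$, which is not in $\Pi_3$.

**The image is not all of $T_w$.** For $w=2$, the point $(\frac12,\frac12)$ is missed.

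No other rule for breaking ties repairs this, for any $w\ge2$. Suppose a bijection $\Pi_w\to T_w$ acted on each point by permuting its coordinates and adding multiples of $1/w$. It would match the points of $(\frac1w\mathbb Z)^w$ in the two sets. But $\Pi_w$ contains $\binom{2w-2}{w-1}$ such points, while $T_w$ contains the larger number $\binom{2w-1}{w}$.
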